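# Global dynamics of Kantowski–Sachs universes in $R^n$ gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the past and the future of every Kantowski–Sachs solution of $R^n$ gravity with $R>0$ and a perfect fluid $p=w\rho$, for all $n>1$ and $-1<w\le1$. Every solution converges, in both time directions, to a single critical point of a compact phase space. Its Hubble rate has finitely many zeros, so cyclic universes do not exist. For $\rho>0$, isotropization is possible if and only if $n>\min\{(1+\sqrt3)/2,\ 3(1+w)/2\}$. Otherwise every universe recollapses. In the isotropizing range almost every universe either isotropizes or collapses with Kasner asymptotics, and both outcomes occur on open sets. Apart from one curve of parameters, we prove that the two outcomes lie on opposite sides of a smooth hypersurface, the stable manifold of an explicit anisotropic solution.

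## I. Introduction

A cosmological model explains the observed isotropy only if anisotropic initial states evolve towards it. Positive spatial curvature is the difficult case, because it can halt the expansion first. Kantowski–Sachs geometry is the simplest setting in which curvature and shear compete in this way.

For $f(R)=R^n$, Goheer, Leach and Dunsby [2] found the critical points of the Kantowski–Sachs system and classified them by their eigenvalues. Leon and Saridakis [1] examined the family $n=3(1+w)/2$ in detail. From local analysis and numerical orbits they reported late-time isotropization independent of the initial anisotropy, contracting end states, and cyclic evolution. Leon and Roque [3] extended this type of analysis to other functions $f$. These methods do not decide whether other limit sets exist or how the basins fit together.

Global results are known for related systems. Alho, Carloni and Uggla [4] and Alho, Lima and Mena [5] treated flat isotropic models of $R+\alpha R^2$ and $R^2$ gravity. Closest to our problem, Coley and Goliath [6] studied Kantowski–Sachs models with an exponential potential and a *non-interacting* fluid. They excluded interior periodic orbits with a monotone function and described the alternative between inflation and recollapse. After a conformal transformation their system includes our vacuum and radiation cases. For every other $w$ the fluid is coupled to the scalar field.

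Here we solve the global problem for independent $n$ and $w$, including the non-hyperbolic cases. Two of our monotone functions are built by the scale-symmetry method of Uggla and Heinzle [7]. For the full system that method needs a timelike scaling vector, which is absent for most $(n,w)$. We show that a concave function takes over whenever it is absent. A set of differential inequalities then confines the limit sets to a region whose boundary contains no cycles.

Section II gives the cosmological equations. Section III contains the phase-space analysis and the two main theorems. Section IV discusses their cosmological implications, and Section V concludes. Three calculations are placed in appendices.

## II. Kantowski–Sachs $R^n$ cosmology

### A. The geometry and the cosmological equations

We take
$$ds^2=-dt^2+a^2dr^2+b^2(d\vartheta^2+\sin^2\vartheta\,d\varphi^2)$$
and a comoving fluid with $\rho\propto(ab^2)^{-1-w}$. Throughout, $n>1$, $-1<w\le1$ and $k=n-1$. A *solution* is a maximal solution with $R>0$ and $\rho\ge0$, which is the sector considered in [1]. Put $H_a=\dot a/a$, $H_b=\dot b/b$ and $H=(H_a+2H_b)/3$.

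With $F=nR^{n-1}$ the field equations are
$$FR_{\mu\nu}-\tfrac12R^ng_{\mu\nu}-\nabla_\mu\nabla_\nu F+g_{\mu\nu}\Box F=T_{\mu\nu}.$$
Let a prime denote $d/d\tau$, where $d\tau=dt/(Fab^2)$, and define
$$U_0=F^2a^2b^2,\qquad U_1=\tfrac12kFa^2b^4R^n,\qquad U_2=Fa^2b^4\rho .$$
The spatial equations, the trace equation and the constraint become
$$(\ln a)''=\tfrac{2n-1}{3k}U_1+\tfrac13U_2,\qquad(\ln b)''=(\ln a)''-U_0,\qquad(\ln F)''=\tfrac{2(n-2)}{3k}U_1+\tfrac{1-3w}3U_2,\tag{1}$$
$$2(\ln a)'(\ln b)'+(\ln b)'^2+(\ln F)'(\ln ab^2)'=U_1+U_2-U_0 .$$

Introduce
$$s=\ln(Fab),\qquad u=\ln(a\sqrt F),\qquad y=\tfrac{\sqrt3}2\ln F,\qquad z=(u,y),\qquad x=(s,z),$$
the Lorentzian product $\langle x,x\rangle=s^2-|z|^2$, and the constants
$$\kappa_1=2,\quad\kappa_2=1-w,\quad\lambda_1=\frac{n-2}{\sqrt3\,k},\quad\lambda_2=\frac{1-3w}{2\sqrt3},\quad v_i=(\kappa_i/2,\lambda_i).$$
Then $U_0=e^{2s}$, $U_i\propto e^{2(\kappa_is-v_i\cdot z)}$, and
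$$z''=\sum_iU_iv_i,\qquad s''=\sum_i\kappa_iU_i-U_0,\qquad\langle x',x'\rangle=U_1+U_2-U_0 .\tag{2}$$
The index $i$ always takes the values $1,2$, and $j$ the values $0,1,2$.

### B. The parameter space

The following polynomials control the dynamics:
$$N=2n^2-2n-1,\qquad\delta=2n-3(1+w),$$
$$\Gamma_1=k(4n-5)+w(2n^2-5n+5),\qquad\Gamma_2=2k(1-w)-w(1-3w),$$
$$\varepsilon=2n(2-n)-3(1+w)k(2n-1).$$
They satisfy
$$\Gamma_1=(1+w)N-(2-n)\delta,\qquad\varepsilon=-\Gamma_1-2(1+w)N=(2-n)\delta-3(1+w)N.\tag{3}$$
The **accelerating range** is the set where $N>0$ or $\delta>0$, that is,
$$n>\min\Big\{\frac{1+\sqrt3}2,\ \frac{3(1+w)}2\Big\}.$$

For $X=\ln(U_1/U_0)$ and $Y=\ln(U_2/U_0)$, Eq. (2) gives
$$X''=\frac{2N}{3k^2}U_1+\frac{2n-1-3w}{3k}U_2-2U_0,\qquad Y''=-\frac{4n-5+3w(2n-1)}{3k}U_1-\frac23U_2+2wU_0.\tag{4}$$
Consequently
$$(wX+Y)''=-\frac{\Gamma_1}{3k^2}U_1-\frac{\Gamma_2}{3k}U_2,\tag{5}$$
$$(kX+Y)''=-\tfrac{2n}3U_0\qquad\text{when }\delta=0.\tag{6}$$

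The only direction in $x$-space that leaves $X$ and $Y$ unchanged is the scaling vector
$$c=(c_0,c_1,c_2)=\big(1-(2n-1)w,\ \ k-(n+1)w,\ \ -\sqrt3\,k(1+w)\big).$$
It has $\langle c,c\rangle=(1+w)(1-3w-4k^2)$ and $2c_1-c_0=\delta$.

**Lemma 1.** (i) If $\langle c,c\rangle\le0$, then $\Gamma_1>0$ and $\Gamma_2>0$. If $\langle c,c\rangle>0$, then $n<2$ and $c_0>0$.

(ii) In the accelerating range, $\varepsilon>0\Rightarrow\Gamma_1<0\Rightarrow(\delta>0$ and $n<2)$. Moreover $\varepsilon\le0\Rightarrow N>0$, and $\Gamma_1\ge0\Rightarrow(N>0$ and $\varepsilon<0)$.

*Proof.* (i) Suppose $4k^2\ge1-3w$. The polynomial $\Gamma_1=k(4k-1)+w(2k^2-k+2)$ increases with $w$. For $k\ge1$ it exceeds $2k^2-2\ge0$. For $k<1$ it is at least $\frac23(1-k)(1-k+2k^2+4k^3)>0$.

Positivity of $\Gamma_2$ is immediate unless $0<w<1/3$. In that case $2k>1-3w$, so $\Gamma_2>(1-3w)(1-2w)>0$.

If instead $4k^2<1-3w$, then $k<1$. Also either $w\le0$, or $w<1/3$ and $k<1/2$. Both give $c_0=1-(2k+1)w>0$.

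(ii) If $N\le0$, then $\delta>0$ and $n<2$, so (3) gives $\Gamma_1<0<\varepsilon$. If $N>0$, the claims follow from (3), since $\Gamma_1<0$ implies $n<2$ by (i). ∎

## III. Phase-space analysis

### A. The dynamical system

Let $D^2=s'^2+U_0$ with $D>0$, let $d\eta=D\,d\tau$, and set
$$Q=\frac{s'}D,\qquad Z=(Z_1,Z_2)=\frac{z'}D,\qquad\Omega_j=\frac{U_j}{D^2},\qquad G=\sum_i\kappa_i\Omega_i .$$
Then $\Omega_0=1-Q^2$, and (2) becomes
$$Q_\eta=(1-Q^2)(G-1),\qquad Z_\eta=\sum_i\Omega_iv_i-QGZ,\qquad(\Omega_i)_\eta=2(\kappa_iQ-v_i\cdot Z-QG)\Omega_i\tag{7}$$
on the compact four-dimensional space
$$|Q|\le1,\qquad\Omega_i\ge0,\qquad|Z|^2+\Omega_1+\Omega_2=1 .$$
This space and that of [1] are two normalizations of the same constraint cone. Time reversal acts by $(\eta,Q,Z)\mapsto(-\eta,-Q,-Z)$.

An orbit is *curved* if $|Q|<1$ and *interior* if $\Omega_0\Omega_1\Omega_2>0$. Solutions with $\rho>0$ correspond to interior orbits. With $\theta=\operatorname{artanh}Q$ and $J=2Z_1-Q=(\ln(a/b))_\eta$, we have
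$$D_\eta=QGD,\qquad(u')_\eta=\tfrac12GD,\qquad\theta_\eta=G-1,\qquad J_\eta=\Omega_0-QGJ.\tag{8}$$
On boundary orbits we define $D$ by (8). Equation (2) then holds with some $U_j$ equal to zero.

We use two standard facts.

* **No-cycle principle** ([8], Ch. II). Suppose a compact invariant set contains critical points $e_1,\dots,e_m$, and each of its other orbits runs from some $e_l$ to some $e_{l'}$ with $l<l'$. Then any $\alpha$- or $\omega$-limit set contained in it is a single $e_l$. Indeed, limit sets are connected and chain recurrent, and the $e_l$ form a Morse decomposition.
* **Center-stable manifolds** ([9], Thm. III.7). If a critical point has an eigenvalue with positive real part, the points converging to it form a set of Lebesgue measure zero.

### B. Invariant sets and critical points

The Kasner circles $C_\pm$, given by $Q=\pm1$ and $|Z|=1$, consist of critical points. The flat isotropic expanding models form the invariant set $\mathcal F=\{Q=1,\ Z_1=1/2\}$. On it, put $\zeta=Z_2$ and $g_i(\zeta)=\frac34\kappa_i-\lambda_i\zeta$. Then
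$$\zeta_\eta=\sum_i\Omega_i(\lambda_i-\kappa_i\zeta),\qquad(\Omega_i)_\eta=2(g_i-G)\Omega_i,\qquad\Omega_1+\Omega_2=\tfrac34-\zeta^2 .$$
The set $\mathcal F$ meets $C_+$ at the two points $K^\pm$ with $\zeta=\pm\sqrt3/2$. The other critical points we need are known from [1, 2]:

| Point | Coordinates | Existence | Name in [1]; in [2] |
|---|---|---|---|
| $A\in\mathcal F$ | $\Omega_2=0$, $\zeta=\lambda_1/2$ | $n>5/4$ | $\mathcal A_+$; $\mathcal A$ |
| $B\in\mathcal F$ | $\Omega_1=0$, $\zeta=\lambda_2/\kappa_2$ | $w<2/3$ | $\mathcal B_+$; $\mathcal B$ |
| $S\in\mathcal F$ | $g_1=g_2=G$, $\Omega_1\Omega_2>0$ | at most one point | $P_3^+$; $\mathcal C$ |
| $P$ | $\Omega_1=\frac12$, $\Omega_2=0$, $Q=\sqrt{(1+\lambda_1^2)/2}$, $Z=(1,\lambda_1)/(2Q)$ | $N>0$ | $P_4^+$; $\mathcal F$ |
| $E$ | $(Q,Z)\propto c$, $Q>0$, interior | $\Gamma_1<0<\delta$ | absent; $\mathcal G$ |

To check the last row, note that an interior critical point has $G=1$, $(Q,Z)\propto c$ and $QZ=\sum\Omega_iv_i$. Hence
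$$Q^2=\frac{c_0}{2c_1},\qquad\Omega_1=\frac{k\Gamma_2}{c_0c_1},\qquad\Omega_2=-\frac{\Gamma_1}{c_0c_1}.$$
These values require $\Gamma_1<0$, so $c_0>0$ by Lemma 1, and $Q^2<1$ then means $\delta>0$. Conversely, $\Gamma_1<0<\delta$ forces $w<0$, and therefore $\Gamma_2>0$.

At the flat points,
$$A:\ \ G-1=\frac N{6k^2},\quad2(g_2-G)=\frac\varepsilon{6k^2};\qquad B:\ \ G=\frac{2-3w}{3(1-w)}<1;\qquad S:\ \ G-1=\frac\delta{2d}.\tag{9}$$
Here $d=2n-3(1+w)k$. At $S$ we have $\zeta=-3\sqrt3(1+w)k/(2d)$, so $|\zeta|<\sqrt3/2$ forces $d>0$.

Call one of $A,B,S$ *saturated* if $g_1,g_2\le G$ there.

**Lemma 2.** If $n\le5/4$ and $w\ge2/3$, all nonconstant orbits in $\mathcal F$ run from $K^+$ to $K^-$. Otherwise there is exactly one saturated point $M$. Every nonconstant orbit in $\mathcal F$ then joins two critical points, increasing in the order
$$K^+\prec K^-\prec\{A,B\}\setminus\{M\}\prec M .$$
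The accelerating range is exactly the range in which $M$ exists and $G(M)>1$. There $M=A$ if $\varepsilon\le0$, and $M=S$ if $\varepsilon>0$.

*Proof.* In the first case $\lambda_i-\kappa_i\zeta<0$ for both $i$ and all $|\zeta|<\sqrt3/2$, which proves the claim.

Otherwise $\max_ig_i(\zeta)/\sqrt{3/4-\zeta^2}$ tends to $+\infty$ at both endpoints, so it has a minimum at some $\zeta_*$. The derivative of the $i$th function is a positive multiple of $\kappa_i\zeta-\lambda_i$, with a factor independent of $i$. Hence there are weights $\beta_i\ge0$, supported on the maximal $g_i(\zeta_*)$, with
$$\sum\beta_i=1,\qquad\sum\beta_i(\lambda_i-\kappa_i\zeta_*)=0 .$$
The point $\zeta=\zeta_*$, $\Omega_i=\beta_i(3/4-\zeta_*^2)$ is a saturated critical point $M$. Put $\bar\kappa=\sum\beta_i\kappa_i>0$ and
$$W=\frac{\Omega_1^{\beta_1}\Omega_2^{\beta_2}}{(3/4-\zeta_*\zeta)^2},$$
omitting a factor whose exponent is zero. Differentiation gives
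$$(\ln W)_\eta=\frac{2}{3/4-\zeta_*\zeta}\Big[\tfrac34\bar\kappa(\zeta-\zeta_*)^2+\sum_i\Omega_i\big(G(M)-g_i(\zeta_*)\big)\Big]\ge0.\tag{10}$$

If the bracket vanishes along an orbit, then $\zeta\equiv\zeta_*$, and $\zeta_\eta=0$ gives $G=G(M)$. Since $\kappa_1\ne\kappa_2$, that orbit is $M$. Thus all orbits with $W>0$ tend to $M$, and $M$ is the strict maximum of $W$. The nonconstant ones have their $\alpha$-limit sets in $\{W=0\}$. The same argument applies to any saturated point, so $M$ is unique.

The set $\{W=0\}$ lies in the two boundary arcs, on which $\zeta_\eta=(3/4-\zeta^2)(\lambda_i-\kappa_i\zeta)$. The point $K^+$ repels along both arcs. Their orbits run from $K^\pm$ to $A$ or $B$, or from $K^+$ to $K^-$. The no-cycle principle now gives the stated order.

By (9), $G(M)>1$ implies $N>0$ or $\delta>0$. Conversely, take $(n,w)$ in the accelerating range. If $\varepsilon\le0$, then $N>0$, so $A$ is saturated with $G>1$.

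If $\varepsilon>0$, then $n<2$ and $\delta>0$, so $w<1/3$ and $M$ exists. It is not $A$, by (9). It is not $B$, where $\lambda_1<0<\zeta$ gives $g_1>3/2>G$. Hence $M=S$ and $G(M)>1$. ∎

### C. Global analysis of the dynamical system

Let $\mathcal K$ be the compact invariant set of points whose entire orbit satisfies
$$0\le2Z_1-1\le5(1-Q),\qquad Q\ge-\tanh2 .$$
Its flat part is exactly $\mathcal F$, so it contains only two Kasner points.

We will use the following collapse criterion.

> $(*)$ If $Z_1\ge0$ and $Q<-\tanh2$ at some time, then $Q<0$ ever after, and $D$ is nonincreasing from that time on.

To see this, note that $Z_1\ge0$ persists because $u'$ is nondecreasing. While $Q\le0$ we have $(Z_1)_\eta\ge G/2$, so $\theta_\eta\le2(Z_1)_\eta$. Thus $\theta$ can grow by at most $2$ and cannot reach zero.

**Lemma 3.** As $\eta\to+\infty$, every orbit is of exactly one of three types.

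(a) $D\to D_\infty\in(0,\infty)$, and the orbit converges to a Kasner point. This point lies on $C_-$ if the orbit is curved.

(b) $u'\to\infty$, and the $\omega$-limit set lies in $\mathcal K$. If the orbit is curved, $\tau$ tends to a finite value.

(c) $D\to0$, and the time reverse of the $\omega$-limit set lies in $\mathcal K$.

*Proof.* Suppose $u'$ is bounded above. By (8), $\int^\infty GD\,d\eta<\infty$, so $D$ has a finite limit.

If this limit is positive, then $G$ is integrable. So are $\Omega_1$ and, for $w<1$, $\Omega_2$. For $w=1$, integrability of $\Omega_2$ follows from $y''=\lambda_1U_1+\lambda_2U_2$, because $\lambda_2\ne0$ and $|y'|\le D$. Hence $Z$ converges and $\Omega_i\to0$. On a curved orbit $\theta\to-\infty$. This is type (a).

For the remaining cases put $\Xi=\big(2Z_1-1-5(1-Q)\big)D$. Then
$$(2u'-D)_\eta=(1-Q)GD\ge0,\qquad\Xi_\eta=(1-Q)\big(6G-5(1+Q)\big)D .$$
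Where $\Xi\ge0$ we have $Q\ge4/5$ and $Z_1\ge1/2$. The latter gives $G\le2(1-|Z|^2)\le3/2$, so $\Xi_\eta\le0$. Therefore $\max(\Xi,0)$ is nonincreasing.

If $u'\to\infty$, then $D\ge u'\to\infty$. Dividing the two monotone quantities by $D$ shows that $0\le2Z_1-1\le5(1-Q)$ on the $\omega$-limit set. By $(*)$, eventually $Q\ge-\tanh2$. On a curved orbit this gives $\int^\eta G\ge\eta-\text{const}$. Since $(\ln u')_\eta\ge G/2$ at late times, $D$ grows exponentially and $\int^\infty d\eta/D<\infty$. This is type (b).

If $D\to0$, reverse time, so that $D\to0$ as $\eta\to-\infty$. Monotonicity gives $2u'-D\ge0$ and $\Xi\le0$ on the whole orbit. If $Q<-\tanh2$ held at arbitrarily early times, $(*)$ would make $D$ nonincreasing on all of $\mathbb R$, which is impossible. This is type (c). ∎

Every curved orbit in $\mathcal K$ is of type (b). Indeed, $u'>0$ excludes (c), and the lower bound on $Q$ excludes (a).

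**Lemma 4.** A curved, non-interior orbit in $\mathcal K$ has $\Omega_1>0$ and $\Omega_2=0$, and exists only if $N>0$. It is $P$, or it runs from $K^\pm$ to $P$ or $A$, or it runs from $P$ to $A$.

*Proof.* Since $\theta$ is bounded below, $G$ cannot eventually stay below a constant smaller than $1$. This excludes $\Omega_1=\Omega_2=0$. It also excludes $\Omega_1=0$ with $w>0$, where $G\le3/4$.

Consider two further cases.

* If $\Omega_1=0$ and $w\le0$, Eq. (4) gives $Y''\le-\frac23u''$.
* If $\Omega_2=0$ and $N\le0$, Eq. (4) gives $X''\le-2U_0$. Then $X$ is bounded above on the remaining finite $\tau$-interval. Hence $u''=U_1\le\text{const}\cdot U_0$, and $X''\le-\text{const}\cdot u''$ with a positive constant.

Integrate once and use $u'\ge D/2\to\infty$. In the respective cases $Y_\eta$ or $X_\eta$ is eventually below a negative constant. As $\Omega_i\le U_i/U_0$, we get $G\to0$, a contradiction.

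Now let $N>0$, that is $\lambda_1^2<1$, and let $\Omega_2=0$. The quantity $y'-\lambda_1u'$ is constant. The $\omega$-limit set therefore lies in the invariant plane
$$\Pi:\quad\Omega_2=0,\qquad Z=\xi(1,\lambda_1),$$
which also appears in [6]. Backwards in time $u'$ is bounded, so the reversed orbit is of type (a) or (c). In case (a) the original orbit comes from $K^\pm$. In case (c) the constant is zero and the orbit lies in $\Pi$.

On $\Pi$ we have $\Omega_1=1-(1+\lambda_1^2)\xi^2$ and
$$\xi_\eta=\Omega_1(1-2Q\xi),\qquad Q_\eta=(1-Q^2)(2\Omega_1-1).\tag{11}$$
For $\xi,\Omega_0,\Omega_1>0$, both off-diagonal entries of the Jacobian are negative. So the velocity $(\xi_\eta,Q_\eta)$ cannot leave either open quadrant in which its components have opposite signs, and it enters one of them whenever it meets an axis. Hence $\xi$ and $Q$ are monotone near both ends of an orbit, and every orbit in $\Pi\cap\mathcal K$ converges in both directions.

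The only critical points available are the sink $A$ and the saddle $P$ (Appendix A). Along each unstable branch of $P$, the variables $\xi$ and $Q$ are strictly monotone in opposite senses. One branch therefore tends to $A$, and the other tends to $C_-$ with $Z_1>0$. Thus $\Pi\cap\mathcal K$ contains at most $P$, $A$ and the orbit from $P$ to $A$. The no-cycle principle finishes the proof. ∎

**Lemma 5.** If an $\alpha$- or $\omega$-limit set contains an interior point, it is the single point $E$ or its time reverse.

*Proof.* The orbit itself must be interior. Suppose first that $\langle c,c\rangle\le0$. By Lemma 1 and (5), $wX+Y$ is strictly concave in $\tau$, so it has a limit in $[-\infty,\infty]$ at each end of the orbit. It is a continuous function on the interior. It would therefore be constant along the orbit of an interior limit point, contradicting (5).

Suppose next that $\langle c,c\rangle>0$, and put $\hat c=c/c_0$ and $\nu=\langle\hat c,\hat c\rangle$. Since $c_0\neq0$, the linear parts of the three functions $\ln U_j$ are independent. There are thus unique $\gamma_j$ with
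$$V:=\prod_jU_j^{\gamma_j/2}\propto e^{\langle\hat c,x\rangle/\nu}.$$
Differentiating along $\hat c$ gives $\sum\gamma_j=1$. Hence $\Psi=\langle\hat c,x'\rangle/V$ is a smooth function on the interior of the normalized phase space.

By (2), $\langle\hat c,x''\rangle=U_1+U_2-U_0=\langle x',x'\rangle$. Therefore
$$V\Psi'=\langle x',x'\rangle-\langle\hat c,x'\rangle^2/\nu\le0,\tag{12}$$
with equality only for $x'\parallel c$. Along the orbit of an interior limit point, $\Psi$ is constant. So $X$ and $Y$ are constant there, and the constraint makes $\theta$ constant as well. The point is thus $E$ or its reverse. Since limit sets are connected, it is the whole limit set. ∎

**Theorem 1.** *For all $n>1$ and $-1<w\le1$, every orbit of (7) converges to a single critical point as $\eta\to+\infty$, and likewise as $\eta\to-\infty$.*

*Proof.* By time reversal and Lemma 3, it suffices to treat a limit set contained in $\mathcal K$. If it contains an interior point, Lemma 5 applies. Otherwise it lies in $\mathcal K\cap\{\Omega_0\Omega_1\Omega_2=0\}$. By Lemmas 2 and 4, every nonconstant orbit of that set increases in the order
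$$K^+\prec K^-\prec P\prec\{A,B\}\setminus\{M\}\prec M,$$
with absent points omitted. The no-cycle principle applies. ∎

### D. The late-time states and their basins

In the accelerating range define the *threshold point*
$$T=P\quad\text{if }\Gamma_1\ge0,\qquad T=E\quad\text{if }\Gamma_1<0 .$$
It exists by Lemma 1.

**Theorem 2.** *The interior of the phase space is the disjoint union of four sets:*

* *$\mathcal I$, whose orbits tend to the flat accelerating point $M$;*
* *$\mathcal T$, whose orbits tend to $T$;*
* *$\mathcal C$, whose orbits are of type (a) and tend to a point of $C_-$;*
* *$\mathcal D$, whose orbits tend to the time reverse of $A$, $B$, $S$, $P$ or $E$.*

*These sets have the following properties.*

1. *$\mathcal C$ has nonempty interior, and $\mathcal D$ has measure zero.*
2. *Outside the accelerating range, including on its boundary, $\mathcal I$ and $\mathcal T$ are empty.*
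3. *In the accelerating range, $\mathcal I$ is open and nonempty, and $\mathcal T$ is nonempty and has measure zero. Every path from $\mathcal I$ to $\mathcal C$ within $\{Z_1>0\}$ meets $\mathcal T$.*
4. *If in addition $\Gamma_1\ne0$, then $\mathcal T$ is a smooth embedded hypersurface with $\mathcal I$ on one side and $\mathcal C$ on the other.*

*Proof. The possible limits.* Type (a) gives $\mathcal C$. For type (c), Appendix C excludes the reverses of $K^\pm$. Each remaining limit has a positive eigenvalue, by Appendix A and time reversal. This gives the null set $\mathcal D$.

For type (b), the limit has $G\ge1$ because $\theta$ is bounded below. The limiting logarithmic growth rates of the $\Omega_i$ cannot be positive. So the limit is $M$ with $G(M)\ge1$, or $P$ with $\Gamma_1\ge0$ (Appendix A), or $E$. The last two exist only in the accelerating range.

*The case $G(M)=1$.* Suppose an interior orbit tends to such an $M$. Then $X\to+\infty$ in finite $\tau$. If $\delta=0$, Eq. (6) bounds $kX+Y$ from above, so $Y\to-\infty$. This excludes $M=S$, for which $\delta=0$ and $Y\to+\infty$.

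Thus $M=A$, $N=0$ and $\delta\le0$. If $\delta<0$, then $Y_\eta\to\varepsilon/(6k^2)<0$ by (3) and (9). In both cases $U_2/U_0\to0$. By (4), $X$ is eventually concave and hence bounded above, a contradiction. This proves the decomposition and part 2.

*Collapse.* In the region $Z_1>0$, type (c) is impossible. By $(*)$, an interior orbit there belongs to $\mathcal C$ exactly when it reaches $Q<-\tanh2$. This is an open condition. Curved boundary orbits with $\Omega_1=\Omega_2=0$ have constant $Z$ and $\theta_\eta=-1$. Interior points close enough to such an orbit with $Z_1>0$ therefore collapse. This completes part 1.

*Stability of $M$.* Let $G(M)>1$. By (7) and (8), for large $L$ the quantity $\varrho=|J|+L(1-Q)$ satisfies $\varrho_\eta\le-\text{const}\cdot\varrho$ near $M$, with a positive constant. It is comparable to the distance from $\mathcal F$.

The function $W$ is smooth near $M$. By Lemma 2 and (10), $W\le W(M)+O(\varrho)$ and $W_\eta\ge-O(\varrho)$. For large $L'$, the function $W(M)-W+L'\varrho$ is therefore positive definite and nonincreasing near $M$. So $M$ is stable. It is an isolated critical point, so Theorem 1 makes it asymptotically stable. This includes the non-hyperbolic case $\varepsilon=0$.

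*The threshold.* The interior points with $Z_1>0$ form a connected set. It is the disjoint union of its intersections with $\mathcal I$, $\mathcal C$ and $\mathcal T$, and the first two are open and nonempty. This gives the statement about paths and shows $\mathcal T\ne\emptyset$. Since $T$ has a positive eigenvalue, $\mathcal T$ has measure zero. This proves part 3.

For $\Gamma_1\ne0$, the point $T$ is hyperbolic with exactly one unstable direction (Appendix A). One unstable branch tends to $M$, and the other satisfies the collapse criterion. For $T=P$ this was shown after (11), because $M=A$ by Lemmas 1 and 2. For $T=E$ it is shown in Appendix B.

Both outcomes are open conditions. A point sufficiently near $T$ and off its local stable manifold passes close to one branch, determined by the side on which it starts, and shares that branch's outcome. So near $T$ the set $\mathcal T$ is the interior part of the local stable manifold, with $\mathcal I$ and $\mathcal C$ on opposite sides. The flow carries this picture to every point of $\mathcal T$. ∎

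The classification of the past follows by time reversal.

## IV. Cosmological implications

To translate the theorems we use
$$(\ln a)_\eta=Z_1-\frac{Z_2}{\sqrt3},\qquad(\ln b)_\eta=Q-Z_1-\frac{Z_2}{\sqrt3},\qquad(\ln F)_\eta=\frac{2Z_2}{\sqrt3}.$$
In particular, $H$ has the sign of $h=2Q-Z_1-\sqrt3Z_2$, and $1/(3H^2b^2)=3\Omega_0/h^2$.

**Isotropizing universes.** On $\mathcal I$, both $\Omega_0$ and $J$ decay exponentially in $\eta$. Hence $a/b$ tends to a positive constant, and the shear and curvature parameters vanish. At a flat point the deceleration parameter is $q=(1-G)/(1/2-\zeta/\sqrt3)$. By (9),
$$q\to-\frac{2n^2-2n-1}{(n-1)(2n-1)}\quad(\varepsilon\le0),\qquad q\to-1+\frac{3(1+w)}{2n}\quad(\varepsilon>0).$$
The limit is phantom, $q<-1$, exactly when $n>2$.

**Threshold universes.** On $\mathcal T$ the universe eventually expands but stays anisotropic:
$$\frac{H_b}{H_a}\to\frac{2-n}{(n-1)(2n-1)}\quad(T=P),\qquad\frac{H_b}{H_a}\to\frac{1+w}{2(n-1-w)}\quad(T=E).$$

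**Collapsing universes.** On $\mathcal C$ we have $\tau\to\infty$, and $dt/d\tau=Fab^2$ decays exponentially. The solution therefore ends at a finite proper time $t_*$. The functions $a,b,F$ behave as $(t_*-t)^{p_l+o(1)}$ for $l=1,2,3$, and the constraint gives
$$p_1+2p_2+p_3=p_1^2+2p_2^2+p_3^2=1 .$$

**Corollary.** *On every solution, $H$ has finitely many zeros, and $a$ has at most one bounce and no turnaround. Outside the accelerating range, every solution with $\rho>0$ begins expanding and ends contracting.*

*Proof.* The statement on $a$ follows from $(\ln a)''>0$ in (1).

By Theorem 1, Lemma 3 and Appendix C, the future limit of a curved orbit is one of $A,B,S,P,E$, one of their reverses, or a point of $C_-$ reached with $D_\infty>0$. We have $h>0$ at the first five points and $h<0$ at their reverses. On $C_-$ we have $h<0$, except at $Z=(-1/2,-\sqrt3/2)$.

At that point $(\ln a)'$ and $(\ln b)'$ tend to zero, while $F$ decays exponentially in $\tau$. Up to subexponential factors,
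$$U_2\sim F,\qquad U_0\sim F^2,\qquad U_1\sim F^{2+1/k}.$$
Consequently
$$(\ln ab^2)''=\tfrac{2n-1}kU_1+U_2-2U_0$$
is eventually positive if $\rho>0$, and eventually negative if $\rho=0$. As $(\ln ab^2)'\to0$, the function $H$ is eventually nonzero, and it is negative when $\rho>0$.

The same reasoning applies to the past. Since $H$ is analytic, it has finitely many zeros. The last claim follows from Theorem 2(2) and time reversal. ∎

These results settle the global questions raised by [1], whose family is $\delta=0$.

* For $1<n\le(1+\sqrt3)/2$, every universe with matter recollapses. In particular, none approaches $P_3^+$, although [1] proposed that point as a probable end state.
* For $(1+\sqrt3)/2<n\le3$, almost every universe tends to $\mathcal A_+$ or to $C_-$. The stable manifold of $P_4^+$ is the threshold between these outcomes.
* The point $\mathcal A_+$ is never a global attractor. Take $Q<1$ close to $1$, $Z_1=Q/2$, $Z_2<0$, and $\Omega_1,\Omega_2>0$ sufficiently small. These data are expanding, have zero shear and arbitrarily small curvature parameter, and collapse by the proof of Theorem 2(1). The example works for every $(n,w)$.
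* The cyclic evolution reported in [1] does not occur, even as a heteroclinic cycle. Near $C_-$ we have $\theta_\eta\approx-1$, so an orbit emerging from $C_-$ must have $Q\equiv-1$. No chain of orbits leads from $C_-$ to $C_+$.

## V. Conclusions

We have classified the asymptotic behavior of all Kantowski–Sachs perfect-fluid solutions of $R^n$ gravity with $R>0$, for $n>1$ and $-1<w\le1$. The only limit sets are critical points. For $\rho>0$, isotropization occurs on an open set exactly when $n>\min\{(1+\sqrt3)/2,\ 3(1+w)/2\}$, and it always competes with an open set of collapsing universes. The threshold between them is the vacuum solution $P$ when $\Gamma_1\ge0$, and the matter solution $E$ when $\Gamma_1<0$.

On the curve $\Gamma_1=0$ we have shown that the threshold is a nonempty null set with the separation property of Theorem 2(3), but not that it is smooth. We have not considered continuation through $R=0$, which is possible in some isotropic models [5], or inhomogeneous perturbations.

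## Appendix A: Eigenvalues at the critical points

**Flat points.** The equations $(\Omega_0)_\eta=-2Q(G-1)\Omega_0$ and $J_\eta=\Omega_0-QGJ$ give the eigenvalues $-2(G-1)$ and $-G$. So $A$, $B$ and $S$ each have a negative eigenvalue. At $A$ these are the two eigenvalues of (11).

**The point $P$.** The Jacobian of (11) has characteristic equation $m^2+Qm-2\Omega_0=0$, with one root of each sign. The unstable eigenvector satisfies $(m+Q)\,d\xi=-\xi\,dQ$, so its components have opposite signs. The variables $Z_2-\lambda_1Z_1$ and $\Omega_2$ contribute the eigenvalues
$$-Q\qquad\text{and}\qquad-\frac{\Gamma_1}{6k^2Q}.$$

**The point $E$.** Use the time $d\sigma=\sqrt{U_0}\,d\tau$. Because $c$ is timelike, the constraint can be solved for $\sinh\theta=s_\sigma$ near $E$. Thus $(X,Y,X_\sigma,Y_\sigma)$ are local coordinates, and
$$X_{\sigma\sigma}+\sinh\theta\,X_\sigma=X''/U_0,\qquad Y_{\sigma\sigma}+\sinh\theta\,Y_\sigma=Y''/U_0 .$$
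By (4), the Jacobian of the right-hand sides with respect to $(X,Y)$ has determinant
$$-\frac{\delta\,c_0}{3k^2}\,e^{X+Y}<0 .$$
Its eigenvalues $\mu_\pm$ are therefore real and of opposite signs. The eigenvalues at $E$ solve $m^2+m\sinh\theta_E=\mu_\pm$, with $\theta_E>0$. Exactly one is positive, and the other three have negative real parts.

## Appendix B: The unstable manifold of $E$

At $E$ both $x'$ and $x''$ are parallel to $c$. Comparing with (2), the exponents in Lemma 5 are
$$(\gamma_0,\gamma_1,\gamma_2)=\frac{(-U_0,U_1,U_2)}{\langle x',x'\rangle}\bigg|_E .$$
So $\gamma:=-\gamma_0>0$, $\gamma_1,\gamma_2>0$, and $\gamma_1+\gamma_2=1+\gamma$.

Let $r_j$ be $U_j/V^2$ divided by its value at $E$. Then $\prod r_j^{\gamma_j}=1$. The inequality in (12), the constraint, and the weighted arithmetic–geometric mean inequality give
$$\Big(\frac\Psi{\Psi_E}\Big)^2\ \ge\ \sum_j\gamma_jr_j\ \ge\ (1+\gamma)\,r_0^{\gamma/(1+\gamma)}-\gamma r_0.\tag{13}$$
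The right-hand side is positive for $0<r_0\le1$ and equals $1$ at $r_0=1$. Consider an orbit starting with $Z_1>0$ and $0<\Psi<\Psi_E$. It cannot tend to $E$, and it cannot cross $r_0=1$ while $\Psi>0$.

* If $r_0<1$ initially, (13) prevents $\Psi$ from reaching zero. Collapse would make $\Psi$ negative, so the orbit tends to $M$.
* If $r_0>1$ initially, suppose the orbit tends to $M$. Then $\Psi$ is eventually positive, hence always positive, and $r_0>1$ throughout. But $U_0/U_1\to0$, so the first inequality in (13) bounds $r_1$ and forces $r_0\to0$. This contradiction shows that the orbit collapses.

Near $E$, both unstable branches have $Z_1>0$ and $0<\Psi<\Psi_E$. The unstable eigenvector has $(dX,dY)\ne0$, so some $d\ln r_j$ is nonzero on it. If $d\ln r_0$ vanished on it, then along a branch near $E$ we would have
$$\sum_j\gamma_jr_j=1+\tfrac12\big(1+o(1)\big)\sum_i\gamma_i(\ln r_i)^2>1,$$
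contradicting (13). So $r_0-1$ has opposite signs on the two branches. One tends to $M$ and the other collapses.

## Appendix C: Orbits with $D\to0$ avoid the Kasner points

After time reversal, suppose that an orbit tends to $K^\pm$ and $D\to0$ as $\eta\to-\infty$. Put
$$\Phi=\sqrt3\,u'\mp y',\qquad e_i=\tfrac{\sqrt3}2\kappa_i\mp\lambda_i .$$
Then $\Phi\to0$ and $\Phi_\eta=D\sum e_i\Omega_i$. The logarithmic growth rates of $\Omega_i$ and $\Omega_0$ tend to $\sqrt3e_i$ and $2$, respectively. At early times $D$ is nondecreasing, so
$$\frac\Phi D\le\sum_{e_i>0}e_i\int_{-\infty}^\eta\Omega_i\,d\eta .$$
The right-hand side and $\Omega_0$ are exponentially small as $\eta\to-\infty$.

The proof of Lemma 3 gave $|s'|\le D\le2u'$. The constraint therefore yields
$$U_1+U_2\le U_0+3u'^2-y'^2=U_0+\Phi\,(\sqrt3\,u'\pm y').$$
Near $K^\pm$ the last factor lies in $(0,2D]$. Thus $G$ is exponentially small, and $\ln D$ has a finite limit by (8). This contradicts $D\to0$.
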